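\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Imag}{Im}

\title{Stoker's Problem for Non-Convex Triangulated Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amenta and Rojas conjectured that the dihedral angles of an embedded triangulated surface determine its face angles, and asked whether a polyhedron can flex with its dihedral angles fixed. We construct an embedded triangulated sphere without flat edges which has such a flex, so the conjecture is false. We then show that it is true for almost all spheres: a generic triangulated sphere in $\R^3$, convex or not, is determined up to similarity by its dihedral angles. We also extend the generic dihedral rigidity theorem of Amenta and Rojas from spheres to surfaces of every genus.
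\end{abstract}

\section{Introduction}

This paper concerns the question of whether the shape of a triangulated polyhedral surface in $\R^3$ can be recovered from the angles between its adjacent faces.

To make the question precise, let a {\em triangulated surface} be a finite simplicial complex $K$ which is homeomorphic to a closed, connected, oriented surface. We write $V$ and $E$ for its sets of vertices and edges and put $n=|V|$, so that $|E|=3n-6+6g$ when $K$ has genus $g$. A {\em realisation} of $K$ is a map $p:V\to\R^3$ which sends the vertices of each face to three non-collinear points. It is an {\em embedding} if its piecewise linear extension to $K$ is injective, and is {\em generic} if its $3n$ coordinates are algebraically independent over $\Q$. Two realisations are {\em similar} if they differ by an orientation preserving similarity of $\R^3$.

The orientation of $K$ gives each face $f$ of a realisation a unit normal $\nu_f$. For an edge $e$ of $f$, let $m_{f,e}$ be the unit vector in the plane of $f$ which is perpendicular to $e$ and points out of $f$. If $f'$ is the other face containing $e$, then the {\em dihedral angle} $\theta_e\in\R/2\pi\Z$ is defined by
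\begin{equation}\label{eq:angle}
\nu_{f'}=-\cos\theta_e\,\nu_f+\sin\theta_e\,m_{f,e}.
\end{equation}
This definition is symmetric in $f$ and $f'$, and gives the usual interior angle for an embedding with outward normals. The edge $e$ is {\em flat} if $\theta_e=\pi$. The {\em face angles} of a realisation are the angles of its triangles.

Stoker \cite{S} asked whether the dihedral angles of a convex polyhedron determine its face angles. Mazzeo and Montcouquiol \cite{MM} established the infinitesimal version of this statement, and a proof of the full statement is given by Wang and Xie \cite{WX}. Much less is known without convexity. Alexandrov \cite{Al} found non-convex polyhedra in hyperbolic and spherical space which deform with constant dihedral angles, and Cho and Kim \cite{CK} studied non-convex polyhedra in which both the dihedral angles and the edge lengths are prescribed.

The corresponding problem for edge lengths shows what one might hope for. Connelly \cite{C77} constructed an embedded triangulated sphere which flexes with constant edge lengths, whereas no generic realisation can do so, by theorems of Gluck \cite{G} for spheres and Fogelsanger \cite{F} for all surfaces. Cruickshank, Jackson and Tanigawa \cite{CJT} determined when the edge lengths of a generic triangulated surface define it uniquely.

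Amenta and Rojas \cite{AR} began the parallel theory for dihedral angles. They defined a {\em dihedral flex} to be a continuous deformation which preserves the dihedral angles and changes the face angles, and used the convex case and Steinitz's theorem to show that a generic triangulated sphere has none. They left open whether dihedral flexes exist at all, and conjectured that at most one set of face angles is consistent with an embedding which has given dihedral angles. Both questions are of interest only in the absence of flat edges, since a vertex inside a planar region can be moved freely. Our first result settles them.

\begin{theorem}\label{thm:flex}
There is a triangulated sphere on $20$ vertices which has a continuous family of embeddings $p_t$, all without flat edges and all with the same dihedral angles, no two of which have the same face angles.
\end{theorem}

Our second result shows that such behaviour is confined to a set of measure zero.

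\begin{theorem}\label{thm:sphere}
Suppose that $p$ is a generic realisation of a triangulated sphere. Then every realisation which has the same dihedral angles as $p$ is similar to $p$.
\end{theorem}

Neither realisation in Theorem \ref{thm:sphere} is required to be convex or embedded, and only $p$ is assumed to be generic. The analogous statement for edge lengths fails for every triangulated sphere other than the tetrahedron, see \cite{CJT}.

\subsection{Infinitesimal dihedral rigidity}

The {\em dihedral matrix} $D(p)$ of a realisation $p$ is the $|E|\times 3n$ Jacobian matrix of the map $p\mapsto(\theta_e)_{e\in E}$. Its kernel contains the $7$-dimensional space of infinitesimal similarities, and we call $p$ {\em infinitesimally dihedral rigid} if $\rank D(p)=3n-7$. The proof of Theorem \ref{thm:sphere} rests on the following dihedral counterpart of Fogelsanger's theorem.

\begin{theorem}\label{thm:inf}
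Every generic realisation of a triangulated surface, of any genus, is infinitesimally dihedral rigid.
\end{theorem}

The case $g=0$ is the theorem of Amenta and Rojas \cite{AR}. Their argument starts from a convex realisation, which does not exist when $g>0$. We work instead with almost planar realisations, and obtain a proof which makes no use of convexity.

\subsection{Uniqueness in higher genus}

We will obtain Theorem \ref{thm:sphere} from a statement about surfaces of arbitrary genus. Let $\ell(p)\in\R^E$ denote the vector of edge lengths of $p$.

\begin{theorem}\label{thm:genus}
Let $p$ be a generic realisation of a triangulated surface $K$ of genus $g$, and let $\mathcal Q$ be the set of all realisations of $K$ with the same dihedral angles as $p$.
\begin{enumerate}
\item[(a)] $\mathcal Q$ consists of finitely many similarity classes.
\item[(b)] There is a set $S$ of $6g+1$ edges, depending only on $K$, such that $q\in\mathcal Q$ is similar to $p$ whenever $\ell(q)|_S$ is proportional to $\ell(p)|_S$.
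\item[(c)] Suppose that, for every non-empty set $X$ of faces of $K$, some vertex belongs to at least one and at most three faces in $X$. Then every $q\in\mathcal Q$ is similar to $p$.
\end{enumerate}
\end{theorem}

The hypothesis of (c) holds when every face has a vertex of degree three. Thus any triangulated surface becomes generically determined by its dihedral angles once each of its faces has been subdivided into three. We do not know whether the hypothesis can be dropped when $g>0$.

\section{The dihedral matrix}\label{sec:matrix}

We collect here the elementary facts about dihedral angles that we need.

\begin{lemma}\label{lem:similar}
Two realisations of $K$ with the same dihedral angles and the same face angles are similar.
\end{lemma}
\begin{proof}
After applying a similarity we may assume that the realisations agree on some face $f$. Let $f'$ share an edge $e$ with $f$. By (\ref{eq:angle}) they have the same normal $\nu_{f'}$, so they place $f'$ in the same half-plane bounded by the line through $e$. Since the face angles are equal, they agree on $f'$. The lemma follows because the dual graph of $K$ is connected.
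\end{proof}

Our next lemma describes the left kernel of $D(p)$. Its last assertion is the Euclidean Schl\"afli formula, see for example \cite{A}. Given a face $f=vbc$ whose angles at $b$ and $c$ in $p$ are $\beta$ and $\gamma$, and a vector $a\in\R^E$, put
\[
\mu^p_{v,f}(a)=a_{bc}-a_{vb}\cos\beta-a_{vc}\cos\gamma ,
\]
and let $d_{v,f}$ be the distance from $p(v)$ to the line through $p(b)$ and $p(c)$.

\begin{lemma}\label{lem:schlafli}
Let $p$ be a realisation of $K$ and $a\in\R^E$. Then $a^TD(p)=0$ if and only if
\begin{equation}\label{eq:kernel}
\sum_{f\ni v}\frac{\mu^p_{v,f}(a)}{d_{v,f}}\,\nu_f=0\qquad\text{for all }v\in V.
\end{equation}
In particular $\ell(p)^TD(p)=0$.
\end{lemma}
\begin{proof}
Let $f,f'$ be the faces containing $e$. Differentiating $\nu_f\cdot\nu_{f'}=-\cos\theta_e$ and using (\ref{eq:angle}) for both faces gives
\[
\dot\theta_e=m_{f,e}\cdot\dot\nu_f+m_{f',e}\cdot\dot\nu_{f'}
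\]
when $\sin\theta_e\neq0$, and hence always, by continuity. Therefore
\[
\sum_{e\in E}a_e\dot\theta_e=\sum_f\Big(\sum_{e\subset f}a_em_{f,e}\Big)\cdot\dot\nu_f .
\]
Suppose that $v$ moves with velocity $\xi$ and the other vertices are fixed. Then $\dot\nu_f=(\xi\cdot\nu_f)\,m_{f,bc}/d_{v,f}$ for each face $f=vbc$, and $\dot\nu_f=0$ if $v\notin f$. Since $m_{f,vb}\cdot m_{f,bc}=-\cos\beta$ and $m_{f,vc}\cdot m_{f,bc}=-\cos\gamma$, the sum above is the scalar product of $\xi$ with the left hand side of (\ref{eq:kernel}). This proves the first assertion. The second holds because $\mu^p_{v,f}(\ell(p))=0$ in every triangle.
\end{proof}

In algebraic arguments we replace $\theta_e$ by
\[
s_e=\sin^2\theta_e=\frac{|N_f\times N_{f'}|^2}{|N_f|^2\,|N_{f'}|^2},
\]
where $N_f$ is any non-zero normal to $f$, for example the cross product of two of its sides. Each $s_e$ is a non-constant rational function of $p$ with rational coefficients, and is defined at every realisation. The Jacobian matrix of $s=(s_e)_{e\in E}$ is
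\begin{equation}\label{eq:ds}
ds(p)=\operatorname{diag}(\sin2\theta_e)\,D(p).
\end{equation}
If $p$ is generic then $s_e(p)\notin\{0,1\}$ for all $e$, so the diagonal matrix is invertible. In addition, the rank of $ds$ takes its maximum value at every generic $p$.

\section{Almost planar realisations}\label{sec:flat}

In this section we prove Theorem \ref{thm:inf}. We identify $\R^3$ with $\C\times\R$ and write a realisation as $(x,h)$, where $x:V\to\C$ and $h:V\to\R$. We always assume that no three of the points $x(v)$ are collinear.

\subsection{The reciprocal diagram}

For each face $f$, let $G_f(x,h)\in\C$ be the gradient of the real affine function which takes the value $h(v)$ at $x(v)$ for the three vertices $v$ of $f$. These points form Maxwell's reciprocal diagram \cite{M}. For an edge $e$ with faces $f,f'$ put
\[
\sigma_e(x,h)=|G_f(x,h)-G_{f'}(x,h)|^2 .
\]

\begin{lemma}\label{lem:limit}
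Suppose that the Jacobian matrix of $\sigma=(\sigma_e)_{e\in E}$ has rank $k$ at some point $(x,h)$. Then $\rank D(p)\geq k$ for all generic $p$.
\end{lemma}
\begin{proof}
In the realisation $(x,\varepsilon h)$ we may take $N_f=(-\varepsilon G_f,1)$. Hence
\[
\varepsilon^{-2}s_e(x,\varepsilon h)=\frac{|G_f-G_{f'}|^2+\varepsilon^2\det(G_f,G_{f'})^2}{(1+\varepsilon^2|G_f|^2)(1+\varepsilon^2|G_{f'}|^2)} .
\]
The right hand side is a smooth function of $(x,h,\varepsilon)$ which equals $\sigma_e$ when $\varepsilon=0$. It follows that $ds$ has rank at least $k$ at $(x,\varepsilon h)$ for all small $\varepsilon\neq0$. The lemma now follows from (\ref{eq:ds}).
\end{proof}

Fix a vertex $u$ and visit the faces containing $u$ in their cyclic order. For each neighbour $w$ of $u$, let $r_{uw}(x,h)$ be the change in $G_f$ as we cross the edge $uw$. Then $r_{uw}$ is linear in $h$, and involves only the values of $h$ at $u$ and its neighbours. It is perpendicular to $x(w)-x(u)$, since the two affine functions agree along the edge. We also have $|r_{uw}|^2=\sigma_{uw}$ and
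\begin{equation}\label{eq:closed}
\sum_{w\in N(u)}r_{uw}=0,
\end{equation}
where $N(u)$ is the set of neighbours of $u$.

Given velocities $y:V\to\C$ for the points $x(v)$, the {\em angular velocity} of an edge $uw$ is
\[
\phi_{uw}(y)=\Imag\frac{y(w)-y(u)}{x(w)-x(u)} .
\]

\begin{lemma}\label{lem:turn}
Suppose that $\sigma_e(x,h)\neq0$ for all $e\in E$, and that $(y,\eta)\in\C^V\times\R^V$ lies in the kernel of $d\sigma(x,h)$. Then
\begin{equation}\label{eq:vertex}
\sum_{w\in N(u)}\phi_{uw}(y)\,r_{uw}(x,h)=0
\end{equation}
for all $u\in V$. If $y=0$, then $\eta$ is an affine function of $x$.
\end{lemma}
\begin{proof}
To first order, the non-zero vector $r_{uw}$ keeps its length and stays perpendicular to the edge $uw$. Its derivative is therefore $i\phi_{uw}(y)\,r_{uw}$, and we obtain (\ref{eq:vertex}) by differentiating (\ref{eq:closed}).

If $y=0$, then the derivative of $r_{uw}$ is both zero and equal to $r_{uw}(x,\eta)$. Thus the gradients $G_f(x,\eta)$ are all equal, and $\eta$ is affine since $K$ is connected.
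\end{proof}

The equations (\ref{eq:vertex}) are very simple when $h$ is the indicator function $1_v$ of a single vertex. In this case all points $G_f$ with $v\notin f$ coincide, and the reciprocal diagram collapses to a wheel.

\begin{lemma}\label{lem:wheel}
Let $uv$ be an edge of $K$ with faces $uvc$ and $uvc'$, and let $h=1_v$. Then the equation (\ref{eq:vertex}) at $u$ is equivalent to
\[
\phi_{uc}(y)=\phi_{uv}(y)=\phi_{uc'}(y).
\]
\end{lemma}
\begin{proof}
The only faces at $u$ with non-zero gradient are $uvc$ and $uvc'$. Their gradients $G$ and $G'$ are perpendicular to $x(c)-x(u)$ and $x(c')-x(u)$ respectively, so are linearly independent over $\R$. Up to a common sign we have $r_{uc}=G$, $r_{uv}=G'-G$ and $r_{uc'}=-G'$, and all other $r_{uw}$ vanish. The equation becomes
$(\phi_{uc}-\phi_{uv})G+(\phi_{uv}-\phi_{uc'})G'=0$.
\end{proof}

\subsection{Infinitesimal rigidity: proof of Theorem \ref{thm:inf}}

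We will make the heights of the vertices decrease so quickly that the equation at each vertex is dominated by a single wheel.

\paragraph{Proof of Theorem \ref{thm:inf}.}
Choose $x:V\to\C$ such that the real and imaginary parts of its values are algebraically independent over $\Q$. Order $V$ as $v_1,\dots,v_n$ so that every vertex other than $v_1$ has an earlier neighbour. For $u\in V\setminus\{v_1,v_2\}$ let $\pi(u)$ be the earliest neighbour of $u$, and let $c(u),c'(u)$ be the remaining vertices of the two faces containing the edge $u\pi(u)$.

\begin{claim}\label{clm:limit}
Suppose that $y:V\to\C$ satisfies $y(v_1)=y(v_2)=0$ and
\begin{equation}\label{eq:triple}
\phi_{uc(u)}(y)=\phi_{u\pi(u)}(y)=\phi_{uc'(u)}(y)\qquad\text{for all }u\in V\setminus\{v_1,v_2\}.
\end{equation}
Then $y=0$.
\end{claim}
\begin{proof}
Put $U_0=\{v_1,v_2\}$ and $U_k=U_{k-1}\cup N(v_k)$ for $1\leq k\leq n$. We show by induction on $k$ that $y$ vanishes on $U_k$. This suffices since $U_n=V$.

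Suppose that $y$ vanishes on $U_{k-1}$, and let $v=v_k$. The choice of the ordering ensures that $U_{k-1}$ contains $v$ and at least one neighbour of $v$. The neighbours of $v$ form a cycle, the link of $v$, and those outside $U_{k-1}$ form disjoint paths on this cycle. Let $a_1\cdots a_r$ be a maximal such path, and let $a_0,a_{r+1}\in U_{k-1}$ be the vertices which precede and follow it. We may have $a_0=a_{r+1}$, but then $r\geq2$. We have to show that $y(a_j)=0$ for $1\leq j\leq r$.

Since $\pi(a_j)=v$ for $1\leq j\leq r$, (\ref{eq:triple}) implies that the edges $va_1,\dots,va_r$ and $a_0a_1,\dots,a_ra_{r+1}$ all have the same angular velocity $\phi$. Put $z_j=x(a_j)-x(v)$, and write $y(a_j)=\lambda_jz_j$ for $1\leq j\leq r$. As $y(v)=0$, the edge $va_j$ gives $\Imag\lambda_j=\phi$. For $1\leq j<r$ the number $\lambda_{j+1}-\lambda_j$ is therefore real, and the edge $a_ja_{j+1}$ gives
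\[
(\lambda_{j+1}-\lambda_j)\Imag\frac{z_{j+1}}{z_{j+1}-z_j}=0 .
\]
The second factor is non-zero because $x(v),x(a_j),x(a_{j+1})$ are not collinear. Hence the $\lambda_j$ have a common value $\lambda$.

Since $y(a_0)=0$, the edge $a_0a_1$ gives $\Imag\big(\lambda z_1/(z_1-z_0)\big)=\Imag\lambda$, that is $\Imag\big(\lambda z_0/(z_1-z_0)\big)=0$. The same argument applies to $a_ra_{r+1}$, so $\lambda$ is a real multiple of both
\[
\frac{z_1}{z_0}-1\qquad\text{and}\qquad\frac{z_r}{z_{r+1}}-1 .
\]
The first expression involves a vertex which is absent from the second, namely $a_0$ if $a_0\neq a_{r+1}$, and $a_1$ otherwise. Their ratio is thus not real for all $x$, and so is not real for our choice of $x$. This gives $\lambda=0$, as required.
\end{proof}

Now fix $y(v_1)=y(v_2)=0$ and regard the equations (\ref{eq:vertex}) at the vertices $u\in V\setminus\{v_1,v_2\}$ as a system of $2n-4$ real linear equations in the $2n-4$ remaining real coordinates of $y$. Let $M(h)$ be its matrix. The entries of $M(h)$ are linear in $h$.

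\begin{claim}\label{clm:det}
The polynomial $\det M(h)$ is not identically zero.
\end{claim}
\begin{proof}
Take $h(v_k)=t^k$ with $t>0$, and divide the two rows belonging to $u$ by $h(\pi(u))$. These rows involve only the values of $h$ on $N(u)\cup\{u\}$, and $\pi(u)$ is the earliest vertex of this set. As $t\to0$ they therefore converge to the corresponding rows of $M(1_{\pi(u)})$. By Lemma \ref{lem:wheel}, the limiting system is equivalent to (\ref{eq:triple}), and by Claim \ref{clm:limit} its matrix is non-singular. Hence $\det M(h)\neq0$ for small $t$.
\end{proof}

No $\sigma_e(x,h)$ vanishes identically in $h$, since it is non-zero when $h$ is the indicator function of a vertex opposite to $e$. By Claim \ref{clm:det} we can choose $h$ such that $\det M(h)$ and all $\sigma_e(x,h)$ are non-zero.

Let $(y,\eta)$ lie in the kernel of $d\sigma(x,h)$ and satisfy the four real linear conditions $y(v_1)=y(v_2)=0$. Lemma \ref{lem:turn} shows first that $y=0$, and then that $\eta$ lies in the $3$-dimensional space of affine functions of $x$. The kernel of $d\sigma(x,h)$ thus has dimension at most seven, and Lemma \ref{lem:limit} gives $\rank D(p)\geq3n-7$ for all generic $p$.
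\qed

\section{Uniqueness: proofs of Theorems \ref{thm:sphere} and \ref{thm:genus}}\label{sec:unique}

We first show that the dihedral angles of a generic realisation determine the column space of its dihedral matrix. The idea of comparing tangent spaces at two points of a generic fibre comes from Connelly's work on generic global rigidity \cite{C05}.

By Theorem \ref{thm:inf}, (\ref{eq:ds}) and the Jacobian criterion, the field generated over $\Q$ by the rational functions $s_e$ has transcendence degree $3n-7$. Fix a set $B$ of $3n-7$ edges such that $s_B=(s_e)_{e\in B}$ is a transcendence basis for this field.

\begin{lemma}\label{lem:tangent}
Let $p$ be a generic realisation of $K$, and let $\mathcal Q$ be the set of realisations with the same dihedral angles as $p$. Then $\mathcal Q$ consists of finitely many similarity classes. Moreover, for every $q\in\mathcal Q$:
\begin{enumerate}
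\item[(i)] the rows of $D(q)$ indexed by $B$ are linearly independent;
\item[(ii)] $D(q)$ and $D(p)$ have the same column space;
\item[(iii)] any three distinct faces with a common vertex have linearly independent normals in $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a face $abc$, and let $L$ be the affine space of all $q:V\to\R^3$ with $q(a)=0$, $q(b)=(1,0,0)$ and $q(c)\in\R^2\times\{0\}$. It has $3n-7$ free coordinates. Every realisation is similar to one in $L$, and (i)--(iii) are invariant under similarities, so we need only consider $q\in\mathcal Q\cap L$.

The entries of $s_B(q)=s_B(p)$ are algebraically independent over $\Q$, because $p$ is generic. They are rational functions over $\Q$ of the free coordinates of $q$. It follows that these $3n-7$ coordinates are algebraically independent, and that the restriction of $s_B$ to $L$ is a transcendence basis for the field $\Q(L)$ of rational functions on $L$.

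In particular, each free coordinate function on $L$ is a root of a non-zero polynomial with coefficients in $\Q[s_B]$. This polynomial remains non-zero when we substitute $s_B(p)$ for $s_B$. Hence $\mathcal Q\cap L$ is finite.

The Jacobian determinant of $s_B|_L$ is a non-zero element of $\Q(L)$, so does not vanish at $q$. Together with (\ref{eq:ds}), this proves (i).

For $e\in E\setminus B$, let $P_e$ be the minimal polynomial of $s_e$ over $\Q(s_B)$ with its denominators cleared. Then $P_e(s_B,s_e)$ vanishes identically. The partial derivative of $P_e$ in its last variable, evaluated at $(s_B,s_e)$, is a non-zero rational function, and so is non-zero at $p$. Differentiating the identity at $q$, we obtain
\[
ds_e(q)=\sum_{e'\in B}c_{ee'}\,ds_{e'}(q)\qquad(e\in E\setminus B),
\]
where the coefficients $c_{ee'}$ depend only on $s(q)=s(p)$. These relations define a subspace of $\R^E$ of dimension $3n-7$ which contains the column spaces of $ds(q)$ and $ds(p)$. The diagonal matrix in (\ref{eq:ds}) is invertible and is the same for $p$ and $q$. By (i), both column spaces equal this subspace, and (ii) follows.

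Finally, three faces at a vertex $v$ correspond to three edges of the link of $v$. These edges form a triangle or a union of disjoint paths. We can therefore send $v$ to the origin and their end-vertices to standard basis vectors in such a way that the three faces lie in the three coordinate planes. So the polynomial $\det(N_{f_1},N_{f_2},N_{f_3})$, where $N_f$ is the cross product of two sides of $f$, is non-zero. Its vanishing is invariant under similarities, so it is also non-zero on $L$, and hence at $q$. This proves (iii).
\end{proof}

For part (c) of Theorem \ref{thm:genus} we also need a fact about pairs of triangles.

\begin{lemma}\label{lem:triangle}
Let $p,q$ be realisations of $K$ and let $v$ be a vertex of a face $f$. Then $f$ has the same angles in $p$ and $q$ if and only if $\mu^p_{v,f}(\ell(q))=\mu^q_{v,f}(\ell(p))=0$.
\end{lemma}
\begin{proof}
Necessity is clear, since the side lengths are then proportional. For sufficiency, let $f=vbc$, and let its angles at $b,c$ be $\beta,\gamma$ in $p$ and $\beta',\gamma'$ in $q$. By the sine rule, the two equations say that
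\begin{align*}
\sin(\beta+\gamma)&=\sin\gamma\cos\beta'+\sin\beta\cos\gamma',\\
\sin(\beta'+\gamma')&=\sin\gamma'\cos\beta+\sin\beta'\cos\gamma .
\end{align*}
Adding them gives
\begin{align*}
0&=\sin(\beta'+\gamma)+\sin(\beta+\gamma')-\sin(\beta+\gamma)-\sin(\beta'+\gamma')\\
&=4\sin\frac{\beta+\gamma+\beta'+\gamma'}{2}\,\sin\frac{\beta'-\beta}{2}\,\sin\frac{\gamma'-\gamma}{2}.
\end{align*}
The first sine in the product is positive, so by symmetry we may assume that $\beta'=\beta$. The first equation then reduces to $\cos\gamma=\cos\gamma'$, and $\gamma=\gamma'$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:genus}.}
Part (a) is contained in Lemma \ref{lem:tangent}. Let $q\in\mathcal Q$. By Lemma \ref{lem:tangent}(ii), the matrices $D(p)$ and $D(q)$ have the same left kernel $W$, and by Lemma \ref{lem:schlafli} we have
\begin{equation}\label{eq:both}
\ell(p)\in W\quad\text{and}\quad\ell(q)\in W .
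\end{equation}

To prove (b), put $S=E\setminus B$. Then $|S|=(3n-6+6g)-(3n-7)=6g+1$. Suppose that $\ell(q)|_S=\lambda\,\ell(p)|_S$. Then $\ell(q)-\lambda\,\ell(p)$ belongs to $W$ and is supported on $B$, so is zero by Lemma \ref{lem:tangent}(i). Thus $p$ and $q$ have the same face angles, and they are similar by Lemma \ref{lem:similar}.

To prove (c), let $X$ be the set of faces whose angles in $p$ and $q$ are not the same. Suppose that $X\neq\emptyset$, and choose a vertex $v$ which belongs to at least one and at most three faces in $X$. By (\ref{eq:both}), the equation (\ref{eq:kernel}) holds at $v$ for the realisation $p$ with $a=\ell(q)$, and for the realisation $q$ with $a=\ell(p)$. Faces outside $X$ contribute nothing to either sum, by Lemma \ref{lem:triangle}. The normals of the remaining faces are linearly independent in both realisations, by Lemma \ref{lem:tangent}(iii). Hence $\mu^p_{v,f}(\ell(q))=\mu^q_{v,f}(\ell(p))=0$ for each $f\in X$ containing $v$, which contradicts Lemma \ref{lem:triangle}. So $X=\emptyset$, and Lemma \ref{lem:similar} applies again.
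\qed

\paragraph{Proof of Theorem \ref{thm:sphere}.}
When $g=0$, the set $S$ in Theorem \ref{thm:genus}(b) is a single edge, so the proportionality condition holds for every $q\in\mathcal Q$.
\qed

\section{A dihedral flex: proof of Theorem \ref{thm:flex}}\label{sec:flex}

We begin with a triangulated plane hexagon whose faces are coloured black and white, and deform it in the plane so that its boundary is fixed and every black face keeps its shape. The velocity field is a discrete holomorphic function on a chequered triangulation, of the kind studied by Dynnikov and Novikov \cite{DN}. All interior edges are flat at this stage, and we will bend them by building pyramids on the black faces.

Define $a_j,b_j,\delta_j\in\C$, with indices taken modulo six, by the following table.
\[
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\ \hline
a_j&2i&13&6+3i&5i&-6+3i&-13\\
b_j&11-13i&15&2+6i&-2+6i&-15&-11-13i\\
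\delta_j&2i&1+i&6+3i&-3i&-6+3i&-1+i
\end{array}
\]
The points $b_1,\dots,b_6$ are the vertices, in anticlockwise order, of a convex hexagon $H$ with $0$ in its interior. Let $T$ be the triangulated disc with boundary $b_1\cdots b_6$ which has
\begin{itemize}
\item seven {\em black} faces: $a_1a_3a_5$, and $a_jb_ja_{j+1}$ for $1\leq j\leq6$;
\item nine {\em white} faces: $a_1a_2a_3$, $a_3a_4a_5$, $a_5a_6a_1$, and $b_{j-1}b_ja_j$ for $1\leq j\leq6$.
\end{itemize}
Each interior edge of $T$ belongs to one black and one white face, and each boundary edge belongs to a white face. For $t\in\R$, let $x_t$ be the drawing of $T$ which keeps each $b_j$ in place and moves $a_j$ to $a_j+t\delta_j$.

\begin{lemma}\label{lem:plane}
For all sufficiently small $|t|$, the drawing $x_t$ is a triangulation of $H$, and each black face of $x_t$ is directly similar to the corresponding face of $x_0$.
\end{lemma}
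\begin{proof}
Write $[uvw]$ for twice the signed area of a triangle $uvw$ in $x_0$. Then $[a_1a_3a_5]=12$, $[a_1a_2a_3]=[a_5a_6a_1]=25$ and $[a_3a_4a_5]=24$, and the other faces are as follows.
\[
\begin{array}{c|cccccc}
j&1&2&3&4&5&6\\ \hline
{[a_jb_ja_{j+1}]}&173&6&10&10&6&173\\
{[b_{j-1}b_ja_j]}&330&26&15&4&15&26
\end{array}
\]
Thus every face is positively oriented in $x_0$, and hence in $x_t$ when $|t|$ is small. The number of faces which cover a point lying on no edge is then the winding number of the boundary about that point. This is one inside $H$ and zero outside, so $x_t$ is a triangulation of $H$.

We have $\delta_j=a_j$ for $j=1,3,5$, so the face $a_1a_3a_5$ moves by the similarity $z\mapsto(1+t)z$. We also have
\[
\delta_j(a_{j+1}-b_j)=\delta_{j+1}(a_j-b_j)\qquad(1\leq j\leq6),
\]
the common values being $-26+4i$, $-12-6i$, $-9-12i$, $-9+12i$, $-12+6i$ and $-26-4i$, respectively. Hence the face $a_jb_ja_{j+1}$ moves by the similarity
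\[
z\mapsto b_j+\Big(1+\frac{t\delta_j}{a_j-b_j}\Big)(z-b_j). \qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{thm:flex}.}
Place $x_t$ in the horizontal plane $\C\times\{0\}$, with $|t|$ small enough for Lemma \ref{lem:plane} to hold. Replace each black face by the three lateral faces of a pyramid over it, whose apex lies vertically above the centroid of the face at a height equal to its perimeter. Then join the point $o=(0,-1)\in\C\times\R$ to the six sides of $H$. This gives a triangulated sphere on $12+7+1=20$ vertices, and a realisation $p_t$ which depends continuously on $t$.

The realisation $p_t$ is the union of the graphs of two continuous piecewise linear functions on $H$, both of which vanish on the boundary of $H$. One is non-negative and the other is negative in the interior of $H$. Hence $p_t$ is an embedding.

There are three kinds of edge to consider.
\begin{itemize}
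\item At a side of $H$, or an edge incident to $o$, the dihedral angle is that of the fixed convex pyramid with base $H$ and apex $o$. Here we use the fact that the sides of $H$ belong to white faces, which are horizontal.
\item At an edge incident to one of the seven upper apices, the dihedral angle is that of a tetrahedron which, by Lemma \ref{lem:plane}, only changes by a similarity.
\item An interior edge of $T$ lies between a horizontal white face and a lateral face of one of these tetrahedra. Its dihedral angle is $\pi+\alpha$, where $\alpha\in(0,\pi/2)$ is the dihedral angle of the tetrahedron at that edge.
\end{itemize}
In each case the dihedral angle is independent of $t$ and is different from $\pi$.

On the other hand, the white face $b_6b_1a_1$ is an isosceles triangle with base $22$ and height $15+2t$. Its angles are different for different values of $t$.
\qed

\begin{thebibliography}{99}

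\bibitem{A} R. Alexander, Lipschitzian mappings and total mean curvature of polyhedral surfaces I, {\em Trans. Amer. Math. Soc.} 288 (1985), 661--678.

\bibitem{Al} V. Alexandrov, Continuous deformations of polyhedra that do not alter the dihedral angles, {\em Geom. Dedicata} 170 (2014), 335--345.

\bibitem{AR} N. Amenta and C. Rojas, Dihedral rigidity and deformation, {\em Proc. 30th Canadian Conference on Computational Geometry}, 2018; arXiv:1810.01546.

\bibitem{CK} Y. Cho and S. Kim, Rigidity of nonconvex polyhedra with respect to edge lengths and dihedral angles, arXiv:2307.14769.

\bibitem{C77} R. Connelly, A counterexample to the rigidity conjecture for polyhedra, {\em Publ. Math. IH\'ES} 47 (1977), 333--338.

\bibitem{C05} R. Connelly, Generic global rigidity, {\em Discrete Comput. Geom.} 33 (2005), 549--563.

\bibitem{CJT} J. Cruickshank, B. Jackson and S. Tanigawa, Global rigidity of triangulated manifolds, {\em Adv. Math.} 458 (2024); arXiv:2204.02503.

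\bibitem{DN} I. A. Dynnikov and S. P. Novikov, Geometry of the triangle equation on two-manifolds, {\em Mosc. Math. J.} 3 (2003), 419--438.

\bibitem{F} A. Fogelsanger, {\em The generic rigidity of minimal cycles}, PhD thesis, Cornell University, 1988.

\bibitem{G} H. Gluck, Almost all simply connected closed surfaces are rigid, in {\em Geometric Topology}, Lecture Notes in Math. 438, Springer, 1975, 225--239.

\bibitem{M} J. C. Maxwell, On reciprocal figures and diagrams of forces, {\em Philos. Mag.} (4) 27 (1864), 250--261.

\bibitem{MM} R. Mazzeo and G. Montcouquiol, Infinitesimal rigidity of cone-manifolds and the Stoker problem for hyperbolic and Euclidean polyhedra, {\em J. Differential Geom.} 87 (2011), 525--576.

\bibitem{S} J. J. Stoker, Geometrical problems concerning polyhedra in the large, {\em Comm. Pure Appl. Math.} 21 (1968), 119--168.

\bibitem{WX} J. Wang and Z. Xie, On Gromov's flat corner domination conjecture and Stoker's conjecture, arXiv:2203.09511.

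\end{thebibliography}

\end{document}
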